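\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_l}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Lagrangian fibrations]
{The variation of Lagrangian fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14J42, 14G17, 14J28, 14K10}

\begin{abstract}
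Matsushita conjectured, and Bakker proved over the complex numbers, that a Lagrangian fibration on an irreducible symplectic variety is isotrivial or has maximal variation. We show that this holds in every characteristic $p>0$ for varieties that satisfy the Fujiki relation and are ordinary in degree two, and that it fails without ordinarity. The counterexamples are of $\mathrm{K3}^{[n]}$-type, with $n=2$ in characteristic three and $2\leq n\leq 5$ in characteristic two. One of them has height two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a complex projective irreducible symplectic manifold of dimension $2n$. By a theorem of Matsushita \cite{Matsushita}, every nontrivial fibration $f:M\ra B$ has an $n$-dimensional base, and its smooth fibers are Lagrangian abelian varieties. The \emph{variation} of $f$ is the number of moduli of these fibers. Matsushita conjectured that it is either $0$ or $n$. Van Geemen and Voisin \cite{GV} proved this for very general deformations of $f$, under some additional assumptions, and Bakker \cite{Bakker} proved it in general. For the closely related problem of the moduli of curves on a K3-surface, see Dutta and Huybrechts \cite{DH}.

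The conjecture makes sense in characteristic $p>0$, where to our knowledge it has been open. The complex proofs rest on Hodge theory. Lifting to characteristic zero does not help, because the variation may drop under specialization. For example, the smooth plane sections of the Fermat quartic in characteristic three are all isomorphic (Beauville \cite{Beauville90}). The corresponding Lagrangian fibration is isotrivial, however, so it is compatible with the conjecture.

We prove two results. The first is that Matsushita's conjecture holds, for all $p$ and $n$, if $M$ is \emph{ordinary in degree two}, meaning that the slope zero occurs in its second crystalline cohomology. Apart from this we only need the Fujiki relation, which holds for every smooth specialization of an irreducible symplectic variety. The second result is that the conjecture is false in general. We construct Lagrangian fibrations with variation strictly between $0$ and $n$ on smooth projective varieties of $\mathrm{K3}^{[n]}$-type, for $p=3$ and $n=2$, and for $p=2$ and $2\leq n\leq 5$. We do not know whether there are counterexamples with $p\geq 5$.

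The proof of the first result follows the strategy of van Geemen, Voisin and Bakker, who restrict the transcendental cohomology of $M$ to the fibers of the moduli map. We use slopes of Frobenius in place of Hodge types, and conclude with Serre--Tate theory. The counterexamples come from linear systems on K3-surfaces in which every smooth curve has $p$-rank zero. For $n=2$, the fibers run through Moret-Bailly's pencil of supersingular abelian surfaces \cite{MB81}.

Here is the plan. Section 1 derives two consequences of the Fujiki relation, and Section 2 proves the conjecture in the ordinary case, together with a variant for fibrations with ordinary fibers. Section 3 reduces the construction of counterexamples to a problem about curves on K3-surfaces. We solve this problem for $p=3$ in Section 4, using a double plane, and for $p=2$ in Section 5, using Artin--Schreier coverings of Hirzebruch surfaces. In the last section we show that the fourfold in characteristic two has height two. Thus ordinarity cannot be relaxed to finite height.

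\section{The Fujiki relation}
\label{fujiki}

Let $k$ be an algebraically closed field of characteristic $p>0$, and fix a prime $l\neq p$. We write $H^i(Y)$ for \'etale cohomology with coefficients in $\Ql$. Let $M$ be a smooth connected projective variety of dimension $2n\geq 4$. We say that $M$ \emph{satisfies the Fujiki relation} if there is a quadratic form $Q$ on $H^2(M)$ with
$$
\int_M x^{2n}=Q(x)^n\qquad\text{for all } x\in H^2(M).
$$
Irreducible symplectic varieties in characteristic zero have this property \cite{Fujiki}. By smooth and proper base change, it passes to their smooth specializations and to all deformations of these. We assume throughout this section that it holds for $M$.

An \emph{abelian fibration} is a surjective morphism $f:M\ra B$ onto a projective variety of dimension $n$ that is smooth over some smooth dense open subset $B^\circ\subset B$, with abelian varieties as fibers. We shrink $B^\circ$ whenever convenient. Then $f^{-1}(B^\circ)$ is a torsor under a projective abelian scheme $A\ra B^\circ$. A polarization of $A$ defines a map from $B^\circ$ to a coarse moduli space of polarized abelian varieties, and the \emph{variation} $\var(f)$ is the dimension of its image. It does not depend on the polarization, because an abelian variety has only finitely many polarizations of a given degree up to automorphisms.

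Let $h\in H^2(M)$ be an ample class. Writing $\partial_x$ for the derivative in the direction $x$, we have
\begin{equation}
\label{polar}
(\partial_{x_1}\cdots\partial_{x_m}Q^n)(y)=\frac{(2n)!}{(2n-m)!}\int_M x_1\cdots x_m\,y^{2n-m}.
\end{equation}
The following two facts are well known over the complex numbers.

\begin{lemma}
\label{products}
If $\dim H^2(M)\geq 3$, then the product of any $n$ nonzero classes in $H^2(M)$ is nonzero.
\end{lemma}

\begin{proof}
If $\partial_xQ=0$, then (\ref{polar}) gives $\int xzh^{2n-2}=0$ for all $z\in H^2(M)$, so $x=0$ by the Hard Lefschetz Theorem \cite{Deligne}. Hence $Q$ is nondegenerate. Having rank at least three, it is an irreducible polynomial. Now
$$
\partial_{x_1}\cdots\partial_{x_n}Q^n\equiv n!\,\prod_{i=1}^n\partial_{x_i}Q \pmod Q.
$$
For nonzero $x_i$ the right side is a product of nonzero linear forms, so it is not divisible by $Q$. The assertion follows from (\ref{polar}).
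\end{proof}

Given an abelian fibration $f$, let $L\in H^2(M)$ be the pullback of an ample class on $B$, and let $V$ be the lisse sheaf $R^1f_*\Ql$ on $B^\circ$.

\begin{lemma}
\label{invariants}
Suppose $k=\bar{\FF}_p$. Then $V$ is semisimple, and $H^0(B^\circ,\Lambda^2V)$ is the line spanned by the restriction of $h$.
\end{lemma}

\begin{proof}
The sheaves $V$ and $\Lambda^2V=R^2f_*\Ql$ are semisimple by \cite{Deligne}, Theorem 3.4.1. The restriction map $H^2(M)\ra H^0(B^\circ,\Lambda^2V)$ is surjective by the Decomposition Theorem \cite{BBD}.

We have $Q(L)=0$, because $L^{2n}=0$. Hence $\partial_L^nQ^n=n!\,\lambda^n$, where $\lambda$ is the linear form $\partial_LQ$. Moreover, $L^n$ is a positive multiple of the class of a fiber $M_b$ with $b\in B^\circ$. By (\ref{polar}), the polynomial $y\mapsto\int_{M_b}y^n$ is therefore a multiple of $\lambda^n$. If $\lambda(y)=0$, it follows that
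$$
\int_{M_b}yzh^{n-2}=0\qquad\text{for all } z\in H^2(M).
$$
This bilinear form is nondegenerate on $H^2(M_b)$ and invariant under monodromy. By semisimplicity it remains nondegenerate on the subspace of invariants, so $y|_{M_b}=0$. Thus the restriction map has rank at most one, and it does not kill $h$.
\end{proof}

\section{The ordinary case}
\label{ordinary}

Our first main result is the following.

\begin{theorem}
\label{dichotomy}
Let $M$ be a smooth connected projective variety of dimension $2n$ satisfying the Fujiki relation, and $f:M\ra B$ an abelian fibration. Let $\mu$ be the smallest slope of Frobenius on $H^2_{\mathrm{crys}}(M)$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] We have $\mu=0$.
\item[(ii)] We have $\mu<1$, the general fiber of $f$ is ordinary, $B=\PP^n$, and $f$ is flat.
\end{enumerate}
Then $\var(f)=0$ or $\var(f)=n$.
\end{theorem}

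The proof occupies this section. First spread out $M$ and $f$ over a finitely generated subring of $k$. The Fujiki relation holds for all geometric fibers. Over a dense open subset of the base, the Newton polygon of $H^2_{\mathrm{crys}}$ is constant \cite{Crew}, the variation is constant, and the remaining conditions in (ii) persist. So we may assume $k=\bar{\FF}_p$.

All our varieties, as well as $h$ and $L$, then descend to a finite field $\FF_q$, which we enlarge as needed. Cohomology is always taken over $k$. Fix an isomorphism $\Ql\simeq\bar{\QQ}_p$, and let $v$ be the resulting valuation. The \emph{slope} of an eigenvalue $\beta$ of the geometric Frobenius over $\FF_{q^d}$ is $v(\beta)/v(q^d)$. The slopes on the cohomology of any variety are nonnegative. This is Deligne's integrality theorem, which follows from the smooth projective case by alterations \cite{deJong} and cohomological descent. It has a standard consequence.

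\begin{lemma}
\label{generic}
Let $Y$ be a smooth connected variety.
\begin{enumerate}
\item[(a)] Restriction to a dense open subset is bijective on the part of $H^i(Y)$ with slopes $<1$.
\item[(b)] Pullback along a dominant generically finite morphism is injective on this part.
\end{enumerate}
\end{lemma}

\begin{proof}
Stratify the complement of the open subset into smooth pieces $Z$ of codimension $c\geq 1$. By purity, the cohomology with supports is built from subquotients of the groups $H^j(Z)(-c)$, whose slopes are at least one. This proves (a). Statement (b) follows by shrinking $Y$ until the morphism is finite and flat, and using the trace map.
\end{proof}

We now regard $V$ as a sheaf on the model of $B^\circ$ over $\FF_q$. Call a lisse sheaf \emph{unit root} if its slopes at all closed points are zero. The theorem follows from the next two propositions.

\begin{proposition}
\label{subsheaf}
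Assume (i) or (ii), and $\var(f)<n$. After shrinking $B^\circ$ and enlarging $\FF_q$, the sheaf $V$ contains a nonzero unit root subsheaf.
\end{proposition}

\begin{proof}
By \cite{KM}, there is a Frobenius eigenvector $\xi\in H^2(M)$ whose eigenvalue $\alpha$ has slope $\mu$. The classes $\xi,h,L$ are linearly independent, so Lemma \ref{products} applies. In case (ii) we shrink $B^\circ$ so that all its fibers are ordinary.

Choose an \'etale morphism $U\ra B^\circ$, with $U$ affine and connected, over which $f$ acquires a section and $A$ acquires a level structure of level at least three and prime to $p$. Then $M\times_BU=A_U$, and $U$ maps to a fine moduli space. After shrinking $U$, we obtain a dominant morphism $\varphi:U\ra S$ to a smooth affine variety of dimension $\var(f)$ such that $A_U$ is the pullback of an abelian scheme over $S$. Accordingly $V|_U=\varphi^*V_S$. Shrinking $S$, we may assume that $T=R^1\varphi_*\Ql$ is lisse and commutes with base change (\cite{SGA45}, Finitude, Theorem 1.9).

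The eigenspaces for multiplication by integers on $A_U$ give a decomposition
$$
H^m(A_U)=\bigoplus_j H^{m-j}(U,\Lambda^jV)
$$
that is compatible with Frobenius and with products. Write the pullback of $\xi$ as $\xi_0+\xi_1+\xi_2$, with $\xi_j\in H^{2-j}(U,\Lambda^jV)$. By Lemma \ref{invariants}, the class $\xi_2$ is a multiple of the restriction of $h$, which has slope one. Hence $\xi_2=0$. The Leray spectral sequence for $\varphi$ yields an exact sequence
$$
0\lra H^1(S,\varphi_*V)\lra H^1(U,V)\lra H^0(S,V_S\otimes T).
$$
We claim that $\xi_1$ has nonzero image on the right. Suppose it does not.

In case (i), the class $\xi^n$ is nonzero and has slope zero. By Lemma \ref{generic} its pullback to $A_U$ is nonzero. For $i>0$ the product $\xi_0^i\xi_1^{n-i}$ lies in $H^{n+i}(U,\Lambda^{n-i}V)$, which vanishes because $U$ is affine of dimension $n$. Therefore $\xi_1^n\neq 0$. But $\xi_1$ comes from $H^1(S,\varphi_*V)$, so $\xi_1^n$ comes from $H^n(S,\varphi_*\Lambda^nV)$. This group vanishes because $S$ is affine of dimension $<n$, a contradiction.

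In case (ii), choose a closed integral curve $F$ in a fiber of $\varphi$. Then $\xi_1|_F=0$ by assumption, and $\xi_0|_F=0$ because $F$ is affine. So $\xi$ vanishes on $A_F$. Let $Z\subset M$ be the preimage of the closure of the image of $F$ in $\PP^n$. By flatness, $Z$ is integral and $[Z]$ is a positive multiple of $L^{n-1}$. Choose a smooth projective alteration $\tilde{Z}\ra Z$ that factors through $A_F$ on a dense open subset. By Lemma \ref{generic}, the pullback of $\xi$ to $\tilde{Z}$ is zero. The projection formula gives $\xi L^{n-1}=0$, contradicting Lemma \ref{products}. This proves the claim.

We thus have a nonzero homomorphism $T^\vee\ra V_S$ over $k$ that Frobenius multiplies by $\alpha$. Its image $V'$ is a lisse subsheaf defined over $\FF_q$. At a closed point of degree $d$, the eigenvalues on $V'$ have the form $\alpha^d/\beta$, where $\beta$ is an eigenvalue on $T$. The slopes of $T$ and $V_S$ are nonnegative, so those of $V'$ lie in $[0,\mu]$. In case (i) they are zero. In case (ii) they are zero as well, because $V_S$ has only the slopes $0$ and $1$ on the image of $\varphi$.

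Finally, shrink $B^\circ$ so that $\pi:U\ra B^\circ$ is finite \'etale. Then $\pi_*\varphi^*V'$ is unit root, and the inclusion $\varphi^*V'\subset\pi^*V$ is adjoint to a nonzero map $\pi_*\varphi^*V'\ra V$. Its image is the required subsheaf.
\end{proof}

\begin{proposition}
\label{constant}
If $V$ contains a nonzero unit root subsheaf $V'$, then $\var(f)=0$.
\end{proposition}

\begin{proof}
A polarization gives a perfect alternating pairing $V\otimes V\ra\Ql(-1)$. The target has slope one, so $V'$ is isotropic. Set $V''=V'^\perp/V'$. Over $k$ we have $V\simeq V'\oplus V'^\vee\oplus V''$ by semisimplicity. Thus $\Lambda^2V$ contains $(V'\otimes V'^\vee)\oplus\Lambda^2V''$. The first summand has a nonzero global section, and so does the second unless $V''=0$. Lemma \ref{invariants} forces $V''=0$. Hence $V/V'\simeq V'^\vee(-1)$ has only the slope one, and all closed fibers of $A$ are ordinary.

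We now use the theorem of Zarhin and Mori (\cite{MB85}, Chapter XII, Theorem 2.5). It says that $V$ is semisimple as a sheaf over $\FF_q$, and that all its endomorphisms come from $\End(A)\otimes\Ql$. So there is an idempotent $\epsilon\in\End(A)\otimes\Ql$ with image $V'$.

Let $b\in B^\circ$ be a closed point and $\phi$ the Frobenius endomorphism of $A_b$. Its characteristic polynomial factors over $\QQ_p$ as $P_0P_1$, where the roots of $P_i$ have slope $i$. Choose a polynomial $G$ over $\QQ_p$ with $G\equiv 1$ modulo $P_0$ and $G\equiv 0$ modulo $P_1$. Then $\epsilon$ and $G(\phi)$ act in the same way on $V_b$, so they agree in $\End(A_b)\otimes\bar{\QQ}_p$. Since $\End(A)\ra\End(A_b)$ is injective, it follows that $\epsilon\in\End(A)\otimes\QQ_p$. Moreover, $\epsilon$ acts as the identity on the \'etale part of $A_b[p^\infty]$ and as zero on the multiplicative part.

Let $R$ be the complete local ring of $B^\circ$ at a $k$-point over $b$, and $A_0$ the fiber at this point. By Serre--Tate theory (\cite{Katz}, Theorem 2.1), the deformation $A_R$ of $A_0$ is classified by a $\ZZ_p$-bilinear form
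$$
\tau:T_pA_0(k)\times T_pA_0^t(k)\lra 1+\mathfrak{m}_R,
$$
and $\tau(ga,a')=\tau(a,g^ta')$ for all $g\in\End(A)$. By linearity this holds for all $g\in\End(A)\otimes\ZZ_p$. Taking $g=p^m\epsilon$ with $m$ large, we get $\tau(a,a')^{p^m}=1$. As $R$ is a domain of characteristic $p$, this means $\tau=1$. So the deformation is trivial, and by rigidity the polarization is constant as well. The moduli map is thus constant on the formal neighborhood of a point, and hence constant.
\end{proof}

\section{Sheaves on K3-surfaces}
\label{sheaves}

We turn to the counterexamples. They are moduli spaces of one-dimensional sheaves, as in Mukai's construction \cite{Mukai}. To control them in small characteristic we work over the Witt vectors $W=W(k)$, as Charles does in \cite{Charles}, Section 2.

Let $\mathfrak{X}$ be a smooth projective $W$-scheme whose closed fiber $X$ is a K3-surface. Let $H$ be an invertible sheaf on $X$ that extends to $\mathfrak{X}$, and suppose that $|H|$ contains a smooth connected curve of genus $n\geq 2$. Then $H$ has no higher cohomology, and $|H|=\PP^n$. Write $\mathcal{C}\ra B^\circ$ for the family of smooth members.

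\begin{proposition}
\label{moduli}
There is a smooth connected projective variety $M$ of dimension $2n$, with a morphism $f:M\ra|H|$, such that:
\begin{enumerate}
\item[(a)] Over $B^\circ$, the morphism $f$ is the relative Picard scheme $\Pic^n_{\mathcal{C}/B^\circ}$.
\item[(b)] The variety $M$ is birational to $X^n/S_n$.
\item[(c)] It is the closed fiber of a smooth projective $W$-scheme whose geometric generic fiber is an irreducible symplectic variety of $\mathrm{K3}^{[n]}$-type.
\item[(d)] It is simply connected, and $H^0(M,\Omega^2_M)$ is generated by a closed, nowhere degenerate form that vanishes on the fibers over $B^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a polarization of $\mathfrak{X}$. Consider the relative moduli space of semistable pure one-dimensional sheaves $E$ with determinant $H$ and $\chi(E)=1$. It is projective over $W$ by \cite{Langer}, Theorem 4.1. Since $\chi(E)=1$, all these sheaves are stable and there is a universal family. The trace $\Ext^2(E,E)\ra H^2(X,\O_X)$ is dual to $k\ra\End(E)$, hence bijective. It maps the obstruction for deforming $E$ to the obstruction for deforming $\det E$ (\cite{HL}, Theorem 4.5.3), and the latter vanishes because $H$ extends. So the moduli space is smooth over $W$. Let $\mathfrak{M}$ be the connected component containing the invertible sheaves on smooth members of $|H|$, and $M$ its closed fiber. Both geometric fibers of $\mathfrak{M}$ are connected. The Fitting support defines $f$, and (a) holds by construction.

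On a smooth member $C$, a general set of $n$ points imposes independent conditions on $H^0(C,H|_C)=H^0(C,\omega_C)$. So $C$ is the only member through these points, also scheme-theoretically. Hence the fiber power $\mathcal{C}^n$ maps birationally to $X^n$. The Abel--Jacobi map $\mathcal{C}^n/S_n\ra\Pic^n_{\mathcal{C}/B^\circ}$ is birational as well. This proves (b), and the same argument applies to the generic fiber of $\mathfrak{M}$.

The Yoneda product on $\Ext^1(E,E)$ defines a perfect pairing $\sigma$ on the relative tangent bundle of $\mathfrak{M}$. It is a closed 2-form on the generic fiber (\cite{Mukai} and \cite{HL}, Chapter 10), and by flatness on all of $\mathfrak{M}$. The geometric generic fiber is thus symplectic and birational to the Hilbert scheme of $n$ points on a K3-surface. So it is irreducible symplectic \cite{Beauville83}, and deformation equivalent to the Hilbert scheme (\cite{Huybrechts}, Theorem 4.6). This is (c).

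The specialization map on fundamental groups is surjective, so $M$ is simply connected. The generically \'etale rational map $X^n\dashrightarrow M$ embeds $H^0(M,\Omega^2_M)$ into $H^0(X^n,\Omega^2_{X^n})^{S_n}$. This space is one-dimensional, because $H^0(X,\Omega^1_X)=0$ by \cite{RS}. Finally, the tangent space to the fiber $\Pic^n_C$ at $E$ is $\Ext^1_C(E,E)$. On this subspace the Yoneda product factors through $\Ext^2_C(E,E)=0$. This proves (d).
\end{proof}

We call $f$ the \emph{Lagrangian fibration attached to} $(X,H)$. It is an abelian fibration, and $M$ satisfies the Fujiki relation by (c). According to Torelli's Theorem, $\var(f)$ is the dimension of the image of $B^\circ$ in the moduli space of curves of genus $n$. The following criterion will show that it is positive.

\begin{lemma}
\label{nonconstant}
Suppose some member of $|H|$ has a component $D$ of multiplicity one whose geometric genus $g$ satisfies $0<g<n$. Then $\var(f)>0$.
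\end{lemma}

\begin{proof}
Choose a family in $|H|$ over $R=k[[t]]$ whose generic fiber is smooth and whose closed fiber is the given member. Suppose $\var(f)=0$. After a finite extension of $R$, the generic fiber becomes the base change of a smooth $k$-curve $C_0$ of genus $n$. The family is smooth at the generic point of $D$, so $D$ defines a divisorial valuation over the regular surface $C_0\times\Spec R$, with residue field $k(D)$. If its center is the closed fiber, then $g=n$. If its center is a closed point, then $g=0$ by \cite{Abhyankar}. Both cases are excluded.
\end{proof}

\section{A double plane in characteristic three}
\label{three}

In this section $p=3$. Let $Y\ra\PP^2$ be the double covering
\begin{equation}
\label{sextic}
w^2=(x_2^2-x_1^2)^3+x_0^5x_1.
\end{equation}

\begin{proposition}
\label{k3three}
The minimal resolution $X$ of $Y$ is a K3-surface. It lifts to a smooth projective $W$-scheme, together with the pullback $H$ of $\O_{\PP^2}(1)$.
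\end{proposition}

\begin{proof}
The derivative of the right side of (\ref{sextic}) with respect to $x_1$ is $x_0^5$. So the singular points of $Y$ are the two points with $w=x_0=0$ and $x_2=\pm x_1$. Setting $x_1=1$ and $s=x_2^2-1$, we get the local equation $w^2=s^3+x_0^5$. This is a rational double point of type $E_8$, see \cite{Artin}. We have $\omega_Y=\O_Y$ and $H^1(Y,\O_Y)=0$, hence $X$ is a K3-surface.

Now read (\ref{sextic}) over $W$. The resulting scheme is smooth outside two sections, along which it has the same local equation. Blowing up singular sections leads successively to the equations
$$
w^2=x(s^3+x^2),\qquad w^2=sx(s+x^2),\qquad w^2=sx(s+x),
$$
and to disjoint sections of ordinary double points $w^2=sx$. One more blowing up of each of the latter gives a smooth projective $W$-scheme with closed fiber $X$. It maps to $\PP^2_W$, so $H$ extends.
\end{proof}

\begin{theorem}
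\label{counterthree}
The Lagrangian fibration $f:M\ra\PP^2$ attached to $(X,H)$ has $\var(f)=1$.
\end{theorem}

\begin{proof}
Set $x_0=1$ and $x=x_1$. The member of $|H|$ over the line $x_2=ax_1+cx_0$ has the affine equation
$$
w^2=\bigl((ax+c)^2-x^2\bigr)^3+x.
$$
The polynomial on the right has derivative $1$. For $a^2\neq 1$ it has degree six, so the member is a smooth curve of genus $n=2$. Completing the square inside the bracket by a translation of $x$, we bring the equation into the form $w^2=(a^2-1)^3x^6+x+c'$. Rescaling $x$ and $w$ gives
\begin{equation}
\label{normalform}
w^2=x^6+x+t
\end{equation}
for some $t\in k$. Hence $\var(f)\leq 1$. For $a=c=1$ the affine equation is $w^2=(2x+1)^3+x$, which defines a smooth curve of genus one. So $\var(f)>0$ by Lemma \ref{nonconstant}.
\end{proof}

\begin{remark}
\label{pencil}
The Cartier--Manin matrix of (\ref{normalform}) is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Thus the smooth fibers of $f$ are abelian surfaces of $p$-rank zero, hence supersingular. Their moduli points are dense in a component of the supersingular locus, and each component is parametrized by one of Moret-Bailly's pencils (\cite{MB81} and \cite{KO}).
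\end{remark}

\section{Artin--Schreier coverings in characteristic two}
\label{two}

Now let $p=2$, and fix $1\leq e\leq 4$. Let $P$ be the Hirzebruch surface with a section $\Sigma$ of self-intersection $-e$, and $F$ the class of a fiber. We use homogeneous coordinates $x_0,x_1$ of class $F$, $s$ of class $\Sigma$, and $y$ of class $\Sigma+eF$. The anticanonical class is $2\Sigma+(e+2)F$.

Let $b(x)$ be the separable polynomial of degree $4-e$ in the following table, and $b(x_0,x_1)$ its homogenization, where $x=x_1/x_0$. The other two columns will be used later.
$$
\begin{array}{c|c|c|c}
e & b & u & R_u\\
\hline
1 & x^3+1 & x+1 & x^3+x\\
2 & x^2+x & x^2+1 & x^5\\
3 & x & x^3+x^2 & x^7+x^5+x\\
4 & 1 & x^4+x^3 & x^9+x^5+x^3
\end{array}
$$
Inside the anticanonical line bundle of $P$, consider the double covering $Y\ra P$ given by
\begin{equation}
\label{covering}
w^2+s^2x_0^{e+2}\,w=b(x_0,x_1)\,sy^3+s^4x_0x_1^{2e+3}.
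\end{equation}

\begin{proposition}
\label{k3two}
The singularities of $Y$ are $4-e$ ordinary double points, and the minimal resolution $X$ is a K3-surface. It lifts to a smooth projective $W$-scheme, together with the pullback $H$ of $\O_P(\Sigma+eF)$.
\end{proposition}

\begin{proof}
The covering is \'etale where $sx_0\neq 0$. Along $sx_0=0$ the coefficient of $w$ vanishes to order at least two. A point over this locus is therefore singular if and only if the differential of the right side vanishes there.

Suppose first that $x_0=0$ and $s\neq 0$. We may set $s=x_1=1$, so that the right side is $b(x_0,1)y^3+x_0$ with $b(0,1)=1$. Its derivative with respect to $y$ vanishes only at $y=0$, and there the derivative with respect to $x_0$ is $1$. So these points are smooth.

Along $s=0$ we may set $y=1$, and the differential is $b\,ds$. It vanishes at the $4-e$ simple zeros of $b$. Near these points set $x_0=1$. Then (\ref{covering}) reads
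$$
w^2=sz,\qquad\text{where } z=b(x)+s^3x^{2e+3}-sw,
$$
and $w,s,z$ are local coordinates on the ambient threefold. So the singularities are ordinary double points. We have $\omega_Y=\O_Y$, and the direct image of $\O_Y$ is $\O_P\oplus\omega_P$. Hence $Y$ is connected, $H^1(Y,\O_Y)=0$, and $X$ is a K3-surface.

Reading (\ref{covering}) over $W$, we get a scheme that is smooth outside $4-e$ disjoint sections, with the same local equation $w^2=sz$. Blowing up these sections gives the lifting.
\end{proof}

Together with Theorem \ref{counterthree}, the next statement is our second main result.

\begin{theorem}
\label{countertwo}
Set $n=e+1$, so that $2\leq n\leq 5$. The general member of $|H|$ is a smooth curve of genus $n$, and the Lagrangian fibration $f:M\ra\PP^n$ attached to $(X,H)$ satisfies $0<\var(f)<n$.
\end{theorem}

\begin{proof}
For each binary form $u$ of degree $e$, the curve $y=s\,u(x_0,x_1)$ is a section of $P$ disjoint from $\Sigma$. Its preimage $C_u\in|H|$ has arithmetic genus $e+1=n$ and the affine equation
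$$
w^2+w=b(x)u(x)^3+x^{2n+1}.
$$
The right side has degree at most $2n+2$. The substitution $w\mapsto w+cx^i$ changes it by $c^2x^{2i}+cx^i$. So we may replace it by a unique polynomial $R_u$ in which only odd powers of $x$ occur, and this does not affect the coefficient of $x^{2n+1}$. If $R_u$ has degree $2g+1$, then $C_u$ is integral of geometric genus $g$. The coefficient of $x^{2n+1}$ is nonzero for $u=0$, hence for general $u$. For such $u$ the curve $C_u$ is smooth of genus $n$. In particular $|H|=\PP^n$, and the $C_u$ form a dense open subset of it.

The polynomials $R$ of degree $2n+1$ with only odd powers form a variety of dimension $n+1$. The substitutions $x\mapsto\lambda x+\nu$, followed by the above reduction, act on its perfection and preserve the isomorphism class of the curve $w^2+w=R$. A substitution that fixes $R$ lifts to an automorphism of this curve, so the stabilizers are finite. Hence these curves depend on at most $n-1$ moduli (compare \cite{PZ}), and $\var(f)<n$.

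For the polynomial $u$ in the table, a direct expansion gives the listed $R_u$, which has degree $2n-1$. For instance, if $e=1$ then
$$
(x^3+1)(x+1)^3+x^5=x^6+x^4+x^2+x+1,
$$
which reduces to $x^3+x$. This member $C_u$ is integral of geometric genus $n-1$, so $\var(f)>0$ by Lemma \ref{nonconstant}.
\end{proof}

The smooth curves $C_u$ are Artin--Schreier coverings of the line with a single branch point, so they have $2$-rank zero. For $n=2$ the conclusion of Remark \ref{pencil} therefore holds here as well.

\section{The height}
\label{height}

It remains to see how close the counterexamples come to the hypotheses of Theorem \ref{dichotomy}. Recall that if the formal Brauer group of a K3-surface has finite height $r$, then the slopes on its second cohomology are $1-1/r$, $1$ and $1+1/r$, with multiplicities $r$, $22-2r$ and $r$. For infinite height all slopes are one (\cite{Illusie}, Chapter II, Section 7.2).

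\begin{proposition}
\label{heighttwo}
Let $p=2$ and $e=1$. Then the K3-surface $X$ of Section \ref{two} has height two, and the smallest slope on $H^2_{\mathrm{crys}}(M)$ is $\mu=1/2$.
\end{proposition}

\begin{proof}
We may assume $k=\bar{\FF}_2$. Let $\zeta\in\FF_4$ be a primitive third root of unity. Rescaling $y$, we obtain a model of $Y$ over $\FF_4$ with affine equation
$$
w^2+w=\zeta(x^3+1)y^3+x^5.
$$
The equation $w^2+w=c$ has two solutions in $\FF_4$ if $c\in\FF_2$, and none otherwise. So there are two affine points with $x=0$, eight with $x=1$, and no others. The locus $sx_0=0$ in $P$ has nine rational points, each with a single preimage in $Y$. The three double points are rational, and resolving each of them adds four points. Altogether $X$ has $10+9+12=31$ points over $\FF_4$.

The trace of Frobenius on $H^2(X)$ is thus $31-1-16=14$, which has $2$-adic valuation one. For height one there would be exactly one unit eigenvalue, and the trace would be odd. For height at least three, all eigenvalues would have valuation at least $4/3$. Hence the height is two.

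By Proposition \ref{moduli}, a dense open subset of $M$ is the quotient of an open subset of $X^2$ by a free action of $S_2$. By Lemma \ref{generic}, the slopes $<1$ on $H^2(M)$ are therefore those on $H^2(X^2)^{S_2}=H^2(X)$. These are also the crystalline slopes \cite{KM}, so $\mu=1/2$.
\end{proof}

Consequently, the condition $\mu=0$ in Theorem \ref{dichotomy} (i) cannot be weakened to $\mu\leq 1/2$.

\end{document}
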